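\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{{\rm Prob}}
\newcommand{\G}{\Gamma}
\newcommand{\Gp}{\mathcal{G}_\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\title{Relative hyperbolicity and divergence of random graph products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study graph products of finite groups over the Erd\H{o}s--R\'enyi random graph $G(n,p)$. We show that $p=1/(2\sqrt{n\log n})$ is a sharp threshold for their relative hyperbolicity. We also show that, for every $k\ge1$, the random right-angled Coxeter group has a sharp threshold $\lambda_k/\sqrt n$ for thickness of order at most $k$. The constants $\lambda_k$ decrease strictly and equal $2^{-k/2}k^{O(1)}$, so every degree $d\ge2$ of polynomial divergence is typical in some range of $p$. The first result disproves one conjecture of Behrstock, \c{C}i\c{c}eksiz and Falgas-Ravry, and the second proves another.
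\end{abstract}

\maketitle

\section{Introduction}

A graph product turns a graph into a group, and so turns a random graph into a random group. Charney and Farber \cite{CF} determined when such a group is hyperbolic, or weakly hyperbolic relative to its vertex groups. For finite vertex groups, hyperbolicity is lost when $p$ is of order $1/n$. They also studied automorphisms of random right-angled Artin groups, and that part of their work was sharpened by Day \cite{Day}.

Much negative curvature survives the loss of hyperbolicity. Behrstock, Hagen and Sisto \cite{BHS} showed that the random right-angled Coxeter group is relatively hyperbolic for $p=o(n^{-5/6})$, and asked where it ceases to be so and where each order of thickness appears. Thickness of order one was located up to logarithmic factors in \cite{BFHS}. Its sharp threshold was found by Behrstock, Falgas-Ravry and Susse \cite{BFS}, building on the work of Bollob\'as and Riordan \cite{BR}. The closest earlier work is that of Behrstock, \c{C}i\c{c}eksiz and Falgas-Ravry \cite{BCF}. They located the threshold for relative hyperbolicity within a factor of order $\sqrt{\log n}$, found a range of cubic divergence, and made two conjectures about the remaining transitions.

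This paper has two goals. The first is to find the sharp threshold for relative hyperbolicity of random graph products of finite groups. The second is to establish a sharp threshold for every order of thickness of the random right-angled Coxeter group. Together these settle both conjectures of \cite{BCF}.

Several of the ideas come from percolation theory. Our first threshold equals the one found by Angel and Kolesnik \cite{AK} for the existence of a contagious pair in two-neighbour bootstrap percolation, and we adapt their second moment argument. Following the larger part in a merging process goes back to Aizenman and Lebowitz \cite{AL}. The saving obtained from graphs of minimum degree three was used by Kolesnik \cite{Kol} for $K_4$-percolation. In the second half we use analogues of the tree-graph inequalities of \cite{AN}, and we count extensions in the manner of Shelah and Spencer \cite{SS}.

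\section{The relative hyperbolicity of random graph products}

Let $\G$ be a finite simplicial graph with vertex set $V$, and let $\{G_v\}$ be non-trivial groups indexed by $V$. The \emph{graph product} $\Gp$ is obtained from their free product by making $G_v$ and $G_w$ commute whenever $vw$ is an edge. When every $G_v$ has order two, it is the right-angled Coxeter group $W_\G$. We call a group \emph{relatively hyperbolic} if it is hyperbolic, in the strong sense, relative to a finite collection of proper subgroups.

We write $\G\in G(n,p)$ when $V=\{1,\dots,n\}$ and the edges are present independently with probability $p=p(n)$. A statement holds \emph{a.a.s.} if its probability tends to one as $n\to\infty$. Logarithms are natural, and $c,C$ denote positive constants that may change from line to line. For the inequalities of Chernoff, Harris and Janson see \cite[Chapter 2]{JLR}.

\begin{theorem}\label{thm1}
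Fix $\delta>0$ and a sequence $\{G_i\}$ of non-trivial finite groups. Let $\G\in G(n,p)$.
\begin{enumerate}
\item If $p\le(\frac12-\delta)/\sqrt{n\log n}$, then $\Gp$ is relatively hyperbolic, a.a.s.
\item If $p\ge(\frac12+\delta)/\sqrt{n\log n}$ and $(1-p)n^2\to\infty$, then $\Gp$ is not relatively hyperbolic, a.a.s.
\end{enumerate}
\end{theorem}

The condition $(1-p)n^2\to\infty$ is needed, since otherwise $\Gp$ is finite with probability bounded away from zero along a subsequence.

For $W_\G$, the best previous bounds were relative hyperbolicity for $p\le 1/(4\sqrt{n\log n})$ and its failure for $p\ge\sqrt{\sqrt6-2}/\sqrt n$ \cite[Theorem 1.1]{BCF}. Conjecture 1.6(i) of \cite{BCF} asserts that $W_\G$ is a.a.s.\ relatively hyperbolic whenever $p=o(1/\sqrt n)$. Taking all vertex groups of order two, we see that this is false.

\begin{corollary}
If $p=1/\sqrt{n\log n}$, then $W_\G$ is not relatively hyperbolic, a.a.s.
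\end{corollary}

The proof of Theorem \ref{thm1} is given in \S\ref{proof1}.

\section{Graph products and thick sets}

We identify a set of vertices with the subgraph that it induces. A \emph{non-edge} is a pair of distinct non-adjacent vertices. A \emph{port} is a non-edge or an induced path on three vertices, so it contains exactly one non-edge. Two sets are \emph{linked} if they share a non-edge. A \emph{chain} is a sequence of sets in which consecutive terms are linked. A non-empty family is \emph{linked} if any two members are joined by a chain of members.

A \emph{$0$-set} is a port or an induced square. A \emph{$k$-set} is the union of a linked family of $(k-1)$-sets, and a \emph{thick set} is a $k$-set for some $k$. Every vertex of a thick set lies in a port inside it.

A thick set $T$ other than a port has a \emph{splitting} $T=T_1\cup T_2$ into two smaller linked thick sets. For a square this is clear. Otherwise take the least $k$ for which $T$ is a $k$-set, and list its $(k-1)$-sets so that each is linked to an earlier one. Let $T_2$ be the member that completes the union, and let $T_1$ be the union of its predecessors.

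\begin{theorem}[\cite{BHS,Lev,Gen}]\label{known}
Let the vertex groups be finite and non-trivial. If $V$ is not thick, then $\Gp$ is relatively hyperbolic. If $\G$ contains an induced square, then:
\begin{enumerate}
\item if $V$ is thick, $\Gp$ is not relatively hyperbolic;
\item for $k\ge1$, $W_\G$ is strongly thick of order at most $k$ if and only if $V$ is a $k$-set;
\item $W_\G$ is strongly thick of order exactly $k$ if and only if its divergence is $r^{k+1}$.
\end{enumerate}
\end{theorem}

For $W_\G$ this is \cite[Theorem A]{Lev} and the dichotomy of \cite{BHS}, stated there in other language. Each hyperedge of Levcovitz's initial hypergraph is the union of a linked family of $0$-sets that includes all its non-edges, and each $0$-set with at least three vertices lies in such a hyperedge. By induction, for $k\ge1$ the hyperedges of his $k$th hypergraph are $k$-sets, and every $k$-set with at least three vertices lies in one of them. Genevois \cite[\S8.4]{Gen} gives a criterion for relative hyperbolicity of $\Gp$ which, for finite vertex groups, depends only on $\G$. So $\Gp$ is relatively hyperbolic exactly when $W_\G$ is.

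The rest of this section concerns an arbitrary graph. Let $e(X)$ be the number of edges inside $X$, and put $\vp(X)=2|X|-e(X)$. Then
\begin{equation}\label{mod}
\vp(X\cup Y)+\vp(X\cap Y)=\vp(X)+\vp(Y)-\#\{\text{edges from }X\setminus Y\text{ to }Y\setminus X\}.
\end{equation}
We call the edges in the last term \emph{cross edges}. A set is \emph{trivial} if it is empty, a vertex or an edge. It is \emph{sparse} if all its non-trivial subsets have $\vp\ge4$; in particular it then has no triangles. A \emph{piece} is a sparse thick set with $\vp=4$. We say that $S\cup P$ is obtained from $S$ by a \emph{graft} if $P$ is a piece, $S\cap P$ is a port, and there are no cross edges. The \emph{trace} of $T$ on $S$ is $T\cap S$.

\begin{lemma}\label{sep}
Let $A,B$ have no cross edges, and let $T\subseteq A\cup B$ be thick and contained in neither $A$ nor $B$. If $T\cap A\cap B$ is a clique (possibly empty), then $T$ has only one non-edge, and it joins $A\setminus B$ to $B\setminus A$.
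\end{lemma}

\begin{proof}
This is clear for ports. Otherwise split $T$, let $h\subseteq T_1\cap T_2$ be a non-edge, and use induction. If $h$ joins $A\setminus B$ to $B\setminus A$, it is the only non-edge of each $T_i$. All other vertices of $T$ are then adjacent to both ends of $h$, so they lie in the clique $T\cap A\cap B$. If instead $h\subseteq A$, say, then $h\not\subseteq B$. Induction then forces $T_1,T_2\subseteq A$, a contradiction.
\end{proof}

\begin{lemma}\label{trace}
Let $X$ be obtained from $S$ by a sequence of grafts.
\begin{enumerate}
\item A subset of $X$ with sparse trace on $S$ is sparse.
\item The trace on $S$ of a $j$-set in $X$ is trivial or a $j$-set.
\item Let $\cB$ be a linked family of thick sets in $X$, with union $T$. The non-trivial traces of its members on $S$, if there are any, form a linked family. If there are none, then $T\cap S$ is trivial or a port.
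\end{enumerate}
\end{lemma}

\begin{proof}
Consider first one graft $X=S\cup P$, and let $h$ be the non-edge of $J=S\cap P$.

For (1), let $Y$ be non-trivial with sparse trace, and put $Z=Y\cap J$. Then $\vp(Y)=\vp(Y\cap S)+\vp(Y\cap P)-\vp(Z)$, and we may assume that $Y\cap S$ and $Y\cap P$ properly contain $Z$. If $Z$ is non-trivial, then $\vp(Z)=4$ and the first two terms are at least $4$. Otherwise each of them is at least $\max(\vp(Z)+1,2)$. In both cases $\vp(Y)\ge4$.

By Lemma \ref{sep}, a thick subset of $X$ is of one of four kinds:
\begin{itemize}
\item[(i)] it lies in $S$;
\item[(ii)] it contains $h$;
\item[(iii)] it lies in $P$ and does not contain $h$;
\item[(iv)] its only non-edge joins $S\setminus J$ to $P\setminus J$.
\end{itemize}
Sets of the first two kinds are linked to $S$. The others have trivial trace, since $P$ has no triangles. Let $\cB'$ consist of the traces of the members of $\cB$ of the first two kinds. A member of these kinds with a non-edge not inside $S$ contains $h$. So a chain in $\cB$ can leave $S$ and return only through members containing $h$, and $\cB'$ is linked or empty.

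If $\cB'$ is empty, then all members are of kind (iii), or all are of kind (iv) with the same non-edge. In both cases $T\cap S$ is trivial or a port.

Suppose that $\cB'$ is non-empty and misses some $x\in T\cap S$. Follow a chain from a member containing $x$ to a member of kind (i) or (ii). This shows that $h$ lies in a member of $\cB'$. If $x\notin J$, the chain starts in kind (iv). Its first term of another kind contains the same non-edge, so it is of kind (ii) and contains $x$, which is impossible. Hence $x$ is the middle vertex of $J$. Thus $T\cap S$ is the union of the linked family $\cB'$ or $\cB'\cup\{J\}$, and adding $J$ adds no new non-edge.

Now (2) follows by induction on $j$, and all three statements follow for several grafts by iteration.
\end{proof}

The inequality in part (1) of the next lemma is \cite[Theorem 1.4]{BCF}. We need a relative version, together with the cases of equality.

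\begin{lemma}\label{edges}
Let $T$ be thick and let $T\cap S$ be non-trivial.
\begin{enumerate}
\item $\vp(T)\le4$, and if equality holds then $T$ is a piece.
\item $\vp(S\cup T)\le\vp(S)$.
\item If equality holds in (2) and $T$ is linked to $S$, then $S\cup T$ is obtained from $S$ by grafts.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|T|$, over all graphs. Ports are immediate, so split $T$. By induction $\vp(T)\le\vp(T_1)\le4$. In case of equality, $T$ is obtained from the piece $T_1$ by grafts, so it is sparse by Lemma \ref{trace}. This proves (1).

If some $T_i$ has non-trivial trace on $S$, then (2) follows by adding that set first and the other set second. If some $T_i$ is linked to $S$, then (3) follows in the same way.

Suppose that both traces are trivial. Let $T'$ be the graph on $T$ that keeps only the edges inside $T_1$ or inside $T_2$. It is thick. The set $I=T\cap S$ has at most four vertices and at most two edges of $T'$. So $\vp_{T'}(I)\ge4$, with equality only if $I$ is a port of $T'$. Applying (1) to $T'$ gives
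\begin{equation}\label{minimal}
\#\{\text{edges of }T'\text{ not inside }S\}\ge2|T\setminus S|,
\end{equation}
with equality only if $T'$ is a piece and $I$ is a port of $T'$. This proves (2). Under the hypotheses of (3) there are no other edges, so we have a graft.

It remains to exclude, in (3), the case that both traces $Z_1,Z_2$ are cliques and $|Z_1|\ge3$. Here $\vp(S\cup T_1)=\vp(S)$, and $\vp(T_1)\le\vp(Z_1)$ by (2). By \eqref{mod}, $S$ and $T_1$ have no cross edges. By induction $S\cup T$ is obtained from $S\cup T_1$ by grafts, so the trace $(T_1\cap T_2)\cup Z_2$ of $T_2$ is thick. Since $Z_1\cup Z_2$ is not a clique, $Z_2\not\subseteq T_1$. Lemma \ref{sep}, applied to $T_1\cap T_2$ and $Z_2$, now says that $T_1\cap T_2$ has no non-edge. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{proof1}

Write $\eps=np^2$ and $\tau=\lfloor1/\eps\rfloor$.

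\begin{proof}[Proof of (1)]
We show that a.a.s.\ $V$ is not thick in any spanning subgraph of $\G$. Having such a subgraph is an increasing property, so we may take $\eps=\alpha/\log n$ with $\alpha<1/4$.

Suppose that $V$ is thick in $\Lambda\subseteq\G$. Split repeatedly, always passing to the larger part. This gives $U_0\subset U_1\subset\dots\subset V$, where $U_0$ is a port and $U_{i+1}$ is the union of $U_i$ and a thick set that is linked to $U_i$ and no larger. Let $f$ be the non-edge of $U_0$.

Call $S$ \emph{closed} if no outside vertex has two $\G$-neighbours in $S$. Let $S\ne V$ be closed, with $f\subseteq S$ and $|S|=t$. Then $U_0\subseteq S$. So there is a thick set $T\not\subseteq S$ with $|T|\le t$ and non-trivial trace on $S$. Take $T$ minimal with these properties. Since $S$ is closed, $T$ has more than one non-edge. By minimality, both parts of a splitting of $T$ have trivial traces, so $|T\cap S|\le4$ and \eqref{minimal} applies.

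Every $z\in T\setminus S$ has degree at least three in $T$. Otherwise its neighbours form a non-edge by Lemma \ref{sep}, and $T\setminus\{z\}$ is thick by Lemma \ref{trace}. Minimality then gives $T\setminus\{z\}\subseteq S$, although $S$ is closed.

Thus $\G$ contains a \emph{jump} from $S$. By this we mean a graph with $w\le t$ vertices outside $S$, all of degree at least three, at most four vertices in $S$, and $2w+j$ edges, none inside $S$. We require that either $j\ge1$, or else $j=0$, $w\ge4$ and at most three vertices lie in $S$. To see the last alternative, note that when $j=0$ equality holds in \eqref{minimal}. Then $T\setminus S$ has minimum degree at least two and no triangles.

Put $F(z)=\sum_{d\ge3}z^d/d!$. By the configuration model, the number of such graphs with $m$ edges on given vertices is at most $(2m-1)!!\,F(3)^w\ee^{12}3^{-2m}$. We have $(4w-1)!!\le\sqrt2(4w/\ee)^{2w}$ and $16F(3)/(81\ee)<0.85$. For $t\le\tau$, each further edge contributes a factor $O(\tau^2p)$. So the sum of $p^{\#\text{edges}}$ over all jumps with $w$ new vertices is at most
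\[
J(t,w)=C(0.85\,\eps w)^w\bigl(t^3\mathbf 1_{w\ge4}+t^4n^{-1/3}\bigr),
\]
and
\begin{equation}\label{jumps}
\sum_{w\le t}J(t,w)(\eps t)^{-w}=O(1/t)\qquad(2\le t\le\tau).
\end{equation}

Now build a list $x_1,x_2,\dots$ that starts with $f$. At step $t=2,\dots,\tau$, append in increasing order the $X_t$ unlisted vertices with two neighbours in $\{x_1,\dots,x_t\}$. Each is adjacent to $x_t$ and to one earlier $x_i$. If $t<\tau$ and the list still has length $t$, then it is closed, and we append the new vertices of a jump.

At the end, no unlisted vertex has two neighbours among $x_1,\dots,x_\tau$. A given vertex has two such neighbours with probability $\pi$, where $n\pi=\tau/2+O(1)$. These conditions are independent of one another and of the edges used to build the list. Hence the probability that some pair $f$ yields such a list is at most
\[
Cn^2\ee^{-\tau/2}\sum\ \prod_{t=2}^\tau\frac{(\eps t\,\ee^\pi)^{X_t}}{X_t!}\prod_{\text{jumps}}\ee^{\pi w}J(t,w),
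\]
where the sum is over the possible $X_t$ and the times and sizes of the jumps.

Extract a factor $\eps t\le1$ for every vertex appended at step $t$. For $i\le\tau$ the vertex $x_i$ is appended before step $i$, so these factors multiply to at most $\prod_{i=3}^\tau\eps i\le\tau^{O(1)}\ee^{-\tau}$. By \eqref{jumps}, what remains sums to at most
\[
\prod_{t=2}^\tau\exp(\ee^\pi)\bigl(1+O(1/t)\bigr)=\tau^{O(1)}\ee^\tau.
\]
The probability is therefore at most $n^{2-1/(2\alpha)+o(1)}\to0$. Now apply Theorem \ref{known}.
\end{proof}

\begin{proof}[Proof of (2)]
In this range $\G$ a.a.s.\ contains an induced square \cite{CF}, so we must show that $V$ is thick. We first note that
\begin{equation}\label{dense}
V\text{ is a.a.s.\ a $1$-set if }p\ge1/\sqrt n\text{ and }(1-p)n^2\to\infty.
\end{equation}
For $p\le1/2$ this follows from the supercritical theorem of \cite{BFS}, which gives a component of the square graph covering $V$. If $1-p\le n^{-1.9}$, the non-edges a.a.s.\ form a matching, so any two span a square. In between, Chernoff's inequality and a union bound show that any two non-edges have a non-edge among their common neighbours. In both of the latter cases all non-edges are joined by chains of squares, and a vertex that lies in no non-edge is adjacent to every other vertex. This gives \eqref{dense}.

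So let $\alpha/\log n\le\eps\le1$, with $\alpha>1/4$. A.a.s.\ $\G$ has no $K_6$, and every set of $s\le\log^4n$ vertices spans at most $3s$ edges. Moreover, a.a.s.\ for every $S\ne V$ with $s=|S|\ge\log^3n$, some outside vertex has two non-adjacent neighbours in $S$.

To check the last claim when $s\le n/\log^2n$, fix a subset of $S$ of size $s_0=\min(s,\lfloor1/p\rfloor)$. If it has no $K_6$, it has at least $s_0^2/20$ non-edges by Tur\'an's theorem. So $S$ fails with probability at most $\exp(-cnp^2s_0^2)\le n^{-2s}$. For larger $s$, failure allows at most $5(n-s)$ edges to leave $S$. This has probability at most $\exp(-ps(n-s)/4)$, which also beats the union bound.

Adding a vertex with two non-adjacent neighbours preserves thickness. So it is enough to find one large thick set. Passing to a subset of at least $cn/\log n$ vertices, we may assume that $\eps\sim\alpha/\log n$ and look for a thick set of size $\log^4n$.

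Fix a small $\theta>0$, and put $m=\lceil\sqrt\tau\rceil$ and $r=\lceil(1+\theta)\tau/m\rceil+1$. Consider graphs $H$ with layers $D_0,\dots,D_r$, and write $S_i=D_0\cup\dots\cup D_i$. The layer $D_0$ is a non-edge, and every other layer is an independent set of size $m$. Each vertex of $D_{i+1}$ has exactly two neighbours in $S_i$. These are non-adjacent, and at least one lies in $D_i$. The number of choices for this pair is $q_0=1$, and $q_i=m^2(i-\frac12)-\frac m2$ for $i\ge1$. Such an $H$ is thick and has no triangles.

Let $A_H$ be the event that $H$ is an induced subgraph of $\G$ and that no outside vertex has two neighbours in $S_{r-1}$. Events with the same $D_0$ are disjoint, since the layers can be recovered from $D_0$. Put $Y=\sum_H\mathbf1_{A_H}$ and $Z_j=\prod_{i<j}(\eps q_i)^m/m!$. Stirling's formula gives $\log Z_j=jm\log(\eps jm)+o(\tau)$, uniformly for $j\le r$. Hence $Z_j\le n^{8\theta+o(1)}$, and for small $\theta$
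\[
\E Y\sim\binom n2Z_r\exp\Bigl(-\eps\binom{|S_{r-1}|}2\Bigr)\ge n^2\ee^{-(1/2+\theta^2)\tau}\ge n^{10\theta}.
\]

Fix $H$. If $H'$ shares at most two vertices with $H$, then
\[
\P(A_{H'}\mid A_H)\le(1+o(1))\,\P(A_{H'})\,p^{-e(H\cap H')}.
\]
A fraction $n^{-2+o(1)}$ of all $H'$ share two vertices with $H$. So these terms sum to at most $(1+o(1))\E Y$.

If $H'$ shares at least three vertices with $H$, truncate it as follows. Keep the layers before the one in which the third shared vertex appears, and from that layer keep just enough shared vertices to make three. The events $A_{H'}$ with a given truncation are disjoint. By Harris's inequality, their total conditional probability is at most $p^{e_0}$, where $e_0$ counts the edges of the truncation not in $H$. Three vertices span at most two edges of $H$. So these terms sum to at most
\[
n^{2+o(1)}\,n^{-3}p^{-2}\max_jZ_j=o(\E Y).
\]
By Chebyshev's inequality, $Y/\E Y\to1$ in probability.

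Finally, condition on $A_H$. For $i\ge r$, let $D_{i+1}$ consist of the outside vertices with two non-adjacent neighbours in $S_i$. Given the process so far and the edges inside $S_i$, the outside vertices join $D_{i+1}$ independently, each with probability at least
\[
\bigl(|S_{i-1}||D_i|-e(S_i)\bigr)p^2(1-p)^{|S_i|}.
\]
As long as $|S_i|\le\log^4n$, $|D_i|\ge m$ and $e(S_i)\le3|S_i|$, the mean of $|D_{i+1}|$ is at least $(1+\theta-o(1))|D_i|$. Then $|D_{i+1}|\ge(1+\theta/2)|D_i|$ except with probability $\ee^{-c|D_i|}$, and these probabilities sum to $o(1)$. So the expected number of $H$ for which $A_H$ holds but this growth fails is $o(\E Y)$. A.a.s.\ some $H$ therefore grows to a thick set of size $\log^4n$.
\end{proof}

\section{Divergence of random right-angled Coxeter groups}

Above the threshold of Theorem \ref{thm1}, the group $W_\G$ has polynomial divergence, and we now ask for its degree. The threshold for divergence at most quadratic is $\sqrt{\sqrt6-2}/\sqrt n$ \cite{BFS}, and the divergence is cubic in an interval just below it \cite[Theorem 1.2]{BCF}. Conjecture 1.7 of \cite{BCF} predicts a strictly decreasing sequence of sharp thresholds, one for each order of thickness. Its authors also ask whether the constants tend to zero, and how fast.

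\begin{theorem}\label{thm2}
There are constants $\sqrt{\sqrt6-2}=\lambda_1>\lambda_2>\cdots$, with
\[
c\,k^{-1/2}\,2^{-k/2}\le\lambda_k\le C\,k^{1/2}\,2^{-k/2}
\]
for absolute constants $c,C>0$, such that the following hold for all $k\ge1$, $\delta>0$ and $\G\in G(n,p)$.
\begin{enumerate}
\item If $p\le(\lambda_k-\delta)/\sqrt n$, then $W_\G$ is not strongly thick of order at most $k$, a.a.s.
\item If $p\ge(\lambda_k+\delta)/\sqrt n$ and $(1-p)n^2\to\infty$, then $W_\G$ is strongly thick of order at most $k$, a.a.s.
\end{enumerate}
\end{theorem}

This proves Conjectures 1.6(ii) and 1.7 of \cite{BCF}. Combining it with Theorems \ref{thm1} and \ref{known} gives the following.

\begin{corollary}
If $k\ge2$ and $p\sqrt n\to\lambda\in(\lambda_k,\lambda_{k-1})$, then $W_\G$ has divergence $r^{k+1}$, a.a.s. If $p\ge(\frac12+\delta)/\sqrt{n\log n}$ and $p\sqrt n\to0$, then $W_\G$ a.a.s.\ has polynomial divergence, and its degree tends to infinity in probability.
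\end{corollary}

We identify $\lambda_k^2$ as the radius of convergence of an explicit power series, but we do not evaluate it for $k\ge2$. The series is studied in \S\ref{count}, and the theorem is proved in \S\ref{proof2}.

\section{Counting pieces}\label{count}

A subset of a piece $H$ is \emph{tight} if it has $\vp=4$. Thick subsets of $H$ are tight. By \eqref{mod}, two linked tight sets have tight union, tight intersection and no cross edges. So a set containing a non-edge lies in a smallest tight set, its \emph{hull}. By Lemma \ref{edges}, $H$ is obtained by grafts from each of its tight sets, so Lemma \ref{trace} applies to traces on tight sets. In particular, tight subsets of a $j$-set are $j$-sets.

A \emph{$k$-hull} is a piece that is a $k$-set and is the hull of a set of marked vertices. A \emph{$k$-path} is a piece with two marked ordered ports $J,J'$, which is the hull of $J\cup J'$ and contains a chain of $(k-1)$-sets whose first term contains $J$ and whose last term contains $J'$.

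The \emph{series} of a class of marked graphs is $\sum a(w)\eps^w$, where $w!\,a(w)$ is the number of its members on $\{1,\dots,w\}$. Gluing two marked graphs along ordered ports of size $j$ multiplies their series and divides by $\eps^j$. Let $A_k$ be the series of $k$-paths and $\rho_k$ its radius of convergence. Put
\[
\lambda_k=\sqrt{\rho_k},\qquad\rho_0=\infty.
\]
Clearly $\rho_k\le\rho_{k-1}$, and strings of squares show that $\rho_1<\infty$.

\begin{lemma}\label{chain}
Let $B_1,\dots,B_N$ be a chain of $j$-sets in a piece. Suppose that non-consecutive terms are not linked and that no $B_i\cup B_{i+1}$ is a $j$-set. Then
\[
(B_1\cup\dots\cup B_i)\cap(B_{i+1}\cup\dots\cup B_N)=B_i\cap B_{i+1},
\]
and this set is a port.
\end{lemma}

\begin{proof}
Suppose that $|B_i\cap B_{i+1}|\ge4$. If $j=0$ the two sets are equal, which is excluded. Otherwise their intersection is thick and has no triangles, so repeated splitting finds a square $Q$ in it. By Lemma \ref{trace}(3), $Q$ is linked to a member of the family defining $B_i$, and likewise for $B_{i+1}$. Then $B_i\cup B_{i+1}$ is a $j$-set, which is again excluded. So $B_i\cap B_{i+1}$ is a port.

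Put $U_i=B_1\cup\dots\cup B_i$. It suffices to prove that the thick set $Y=U_i\cap B_{i+1}$ lies in $B_i$. We use induction on $i$. The set $Y\cap U_{i-1}\cap B_i$ lies in $B_{i-1}\cap B_{i+1}$, so it is a clique. Also $Y$ has a non-edge inside $B_i$. Lemma \ref{sep}, applied to $U_{i-1}$ and $B_i$, gives $Y\subseteq B_i$.
\end{proof}

\begin{lemma}\label{cover}
In a piece, let $A$ be tight, let $T$ be a $j$-set linked to $A$, and let $v\in T$. There are fewer than $2^{j+1}$ tight sets $P_1,P_2,\ldots\subseteq T$ which together with $A$ cover $v$, and which have the following properties.
\begin{enumerate}
\item Each $P_i$ has at most three vertices in $A$. It is linked to $A\cup P_1\cup\dots\cup P_{i-1}$ and meets that set in at most six vertices.
\item Each $P_i$ is a $j$-path or a $j$-hull with at most four marks. If a member of the family of $(j-1)$-sets defining $T$ is linked to $A$, the hulls can be taken to be $(j-1)$-hulls.
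\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $T\not\subseteq A$. If $j=0$, or if no member is linked to $A$, then $|T\cap A|\le3$ by Lemma \ref{trace}. In that case take the hull of $(T\cap A)\cup\{v\}$.

Otherwise take a shortest chain $B_0,\dots,B_N$ of $(j-1)$-sets in $T$ with $B_0$ linked to $A$ and $v\in B_N$. If $N=0$, use induction on $j$. If $N\ge1$, use induction twice inside $B_0$ to cover the non-edge of the port $J=B_0\cap B_1$. Then add the hull $P$ of $J$ and a port of $B_N$ containing $v$. By Lemma \ref{trace}(3), $P$ is a $j$-path and $|P\cap A|\le3$. By Lemma \ref{chain}, $P\cap B_0=J$.
\end{proof}

Lemma \ref{cover} has two consequences. First, take a $k$-hull with $r$ marks, start from a non-edge in a member of its defining family, and cover the marks in turn. This writes the hull as a union of boundedly many $k$-paths and $(k-1)$-hulls with at most four marks, with bounded overlaps. The overlaps can be chosen in polynomially many ways. By induction on $k$,
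\begin{equation}\label{marks}
\text{the series of $k$-hulls with $r$ marks has radius at least }\rho_k.
\end{equation}
Second, start from any tight set $A$ in a $k$-path and cover its at most six marks. We obtain the whole path, and no step has cross edges. So the set $\partial A$ of vertices of $A$ with a neighbour outside $A$ satisfies
\begin{equation}\label{boundary}
|\partial A|\le\beta:=36\cdot2^k.
\end{equation}

A \emph{gadget} is a $k$-path whose ports are disjoint non-edges. Let $g(w)$ be the coefficients of the series of gadgets. To \emph{attach} a new vertex to a non-edge is to join it to both ends.

Any $k$-path can be \emph{capped} to form a gadget. At a port with non-edge $h$, attach $z$ to $h$. Let $b$ be the middle vertex of the port, or a second new vertex attached to $h$ if there is none. Attach $u,v$ to $\{b,z\}$, attach $x,y$ to $\{u,v\}$, and take $(x,y)$ as the new port. Do the same at the other end, using primed letters. In a tight set with at least four vertices all degrees are at least two, and deleting a vertex of degree two leaves a tight set. So the result is the hull of its ports. Capping is boundedly many to one. Hence gadgets also have radius $\rho_k$, and the series $G$ of capped gadgets satisfies $G(\eps)\ge c(\eps)A_k(\eps)$ with $c(\eps)$ positive and continuous.

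Gluing the end of one gadget to the start of another gives a gadget. Indeed, by Lemma \ref{sep}, a tight set containing both outer ports contains the middle one. The middle port also determines the two halves, so $g(2w-2)\ge g(w)^2/(4w^2)$. Thus $\gamma(w)=g(w)\eps^{w-2}/(16w^2)$ satisfies $\gamma(2w-2)\ge\gamma(w)^2$. It follows that $\rho_k\le\eps$ if some $\gamma(w)>1$. It also follows that, for $\eps>\rho_k$,
\begin{equation}\label{growth}
\text{for all large $m$ there is $w\in[m,2m]$ with }g(w)\eps^{w-2}\ge\ee^{cw}.
\end{equation}

\begin{proposition}\label{rate}
There are absolute constants $c,C>0$ with $c/(k2^k)\le\rho_k\le Ck/2^k$.
\end{proposition}

\begin{proof}
For the upper bound, let $s$ be large, $m=2^s$ and $m_0=\lceil m/s\rceil$. Attach a set $L_0$ of $m_0$ vertices to a non-edge $f$. Attach each vertex of a set $L_1$ of size $m$ to a pair in $L_0$, using all of $L_0$. For $1\le i<s$, divide $L_i$ into pairs and attach one vertex of $L_{i+1}$ to each pair. The result is an $(s+1)$-set. Deleting vertices of degree two from the top down shows that it is the hull of $f\cup L_s$. So it is a gadget for $k=s+2$, with $w=m_0+2m$ vertices. Writing $n_i=|L_i|=m/2^{i-1}$ for $i\ge1$, we get
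\[
g(w)\ge\frac1{m_0!\,m!}\binom{m_0}2^{m-m_0}\prod_{i=1}^{s-1}\frac{n_i!}{2^{n_i/2}(n_i/2)!}\ge(cm_0^2)^m.
\]
For $\eps=C/m_0$ we have $\eps^{m_0}\ge c^m$, so $\gamma(w)>1$ when $C$ is large. Hence $\rho_{s+2}\le C/m_0$.

For the lower bound, let $W$ be a set of $w\ge9$ vertices of a $k$-path. Split the path repeatedly, always passing to the part containing more of $W$. This finds a tight set $A$ with $w/3\le|A\cap W|\le2w/3$. By \eqref{boundary}, $W=W_1\cup W_2$ with no cross edges, $|W_1\cap W_2|\le\beta$, and $w/3\le|W_i|\le2w/3+\beta$.

Let $t=\max(C_1,\lceil\beta\log\beta\rceil)$, where $C_1$ is a large absolute constant. Let $w!\,N(w)$ be the sum of $t^{-e(K)}$ over all graphs $K$ on $\{1,\dots,w\}$ isomorphic to induced subgraphs of $k$-paths. We claim that
\[
N(w)\le(C_1/t)^w\,w^{-12\beta}\qquad\text{for }w\ge t/3.
\]
For $w\le t$ this follows from $N(w)\le(1+1/t)^{w^2/2}/w!\le(14/t)^w$ and $\beta\log t\le2t$. For $w>t$, the parts $W_1,W_2$ share at most $2\beta$ edges, so $N(w)\le w^{6\beta}\max N(w_1)N(w_2)$ over the sizes allowed above. The claim follows by induction, since $w^{6\beta}(w/3)^{-24\beta}\le w^{-12\beta}$ for $w\ge81$.

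A path has fewer than $2w$ edges. So the coefficients of $A_k$ are at most $w^{O(1)}(C_1t)^w$, and $\rho_k\ge1/(C_1t)$.
\end{proof}

\begin{proposition}\label{strict}
For every $k\ge1$ we have $A_k(\rho_k)=\infty$ and $\rho_{k+1}<\rho_k$.
\end{proposition}

\begin{proof}
By induction we may assume that $\rho_k<\rho_{k-1}$. In a $k$-path from $J_0$ to $J_N$, take a shortest chain $B_1,\dots,B_N$, and put $J_i=B_i\cap B_{i+1}$. By Lemma \ref{chain}, each $B_{i+1}\cup\dots\cup B_m$ is a $k$-path from $J_i$ to $J_m$. Indeed, a smaller tight set containing these ports would, with the rest of the chain, give a smaller tight set containing $J_0\cup J_N$. In particular each $B_i$ is a $(k-1)$-hull of its two ports. By \eqref{marks}, the series of such hulls has radius greater than $\rho_k$.

Cut the chain greedily into segments with at least $M$ vertices, leaving a remainder with fewer than $M$. A segment consists of one $B_i$, possibly glued to a $k$-path with fewer than $M$ vertices. So the series $\Sigma_M$ of segments also has radius greater than $\rho_k$. With $\kappa=\max(1,\eps^{-3})$ and $A_k^{<M}$ the truncation of $A_k$,
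\[
A_k(\eps)\le\bigl(1+\kappa A_k^{<M}(\eps)\bigr)\sum_{i\ge0}\bigl(\kappa\Sigma_M(\eps)\bigr)^i.
\]
If $A_k(\rho_k)$ were finite, then $\Sigma_M(\rho_k)$ would be bounded by its tail and would tend to zero as $M\to\infty$. For large $M$ the right side would then converge slightly beyond $\rho_k$, which is impossible.

We can therefore choose $\eps<\rho_k$ with $G(\eps)\ge2\eps^2$. Give each capped gadget the crossed ports $(x,x')$ and $(y,y')$, and glue $m$ of them in a row along these ports. Each is a $k$-set and is the hull of its ports, so the result is a $(k+1)$-path.

We claim that the gluing pairs can be recovered from this path. Its two ends are joined by two disjoint strands, one through the vertices $x,u,v,y$ and one through their primed versions. A pair of vertices meeting every path between the ends contains one vertex of each strand. Since $u,v$ and $u',v'$ are parallel, both vertices belong to ports. They belong to the same port, since otherwise one could change strands inside a gadget between them. So the ports are exactly the pairs that separate the ends, and each path arises in at most $2^m$ ways. Hence
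\[
A_{k+1}(\eps)\ge\eps^2\sum_{m\ge1}\bigl(G(\eps)/2\eps^2\bigr)^m=\infty,
\]
and $\rho_{k+1}\le\eps<\rho_k$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{proof2}

By Theorem \ref{known} and Propositions \ref{rate} and \ref{strict}, it remains to show that $\lambda_k/\sqrt n$ is the sharp threshold for $V$ to be a $k$-set. The value of $\lambda_1$ then follows from \cite{BFS}. Throughout, $\ell=\log\log n$.

\subsection*{Below the threshold}
Fix $\eps<\rho_k$, and suppose that $p\le p_0=\sqrt{\eps/n}$. The difficulty is that $\G$ contains many thick sets that are not pieces, and these are not counted by $A_k$.

The \emph{cost over $S$} of a graph with vertices in $V$ is $p_0^{e_0}$, where $e_0$ counts its edges not inside $S$. The cost of a family is the sum of the costs of its members, and \emph{cost} alone means cost over $\emptyset$. A.a.s.\ $\G$ contains no member of a family of cost $o(1)$. The $k$-paths with more than $w$ vertices cost $O(n^2\ee^{-cw})$, so we may assume that $\G$ contains none with more than $\log^2n$ vertices.

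All sets $S$ below have $(\log n)^{O(1)}$ vertices, and all constructions commute with permutations of $V$. For $m\le\ell^{O(1)}$ we use two estimates.
\begin{itemize}
\item[(E1)] The graphs with $w\le m$ vertices outside $S$ and $2w$ edges, none inside $S$, cost $\exp(O(m\ell^2))$ over $S$. Those with $2w+1$ edges, which we call \emph{gains}, cost $n^{-1/2+o(1)}$.
\item[(E2)] Let a family of graphs with $(\log n)^{O(1)}$ vertices be invariant under permutations and have cost $Z$. Its members $K$ that meet $S$ in a set $I$ with $|I|\le m$ and $\vp_K(I)\ge4$ cost at most $Zn^{-2}\exp(O(m\ell^2))$ over $S$.
\end{itemize}
The first is a direct count. For the second, prescribing $i$ vertices gives a factor $(1+o(1))n^{-i}$ by symmetry. Omitting at most $2i-4$ edges gives a factor at most $C^in^{i-2}$, and there are $\exp(O(m\ell^2))$ ways to choose the vertices.

In a subgraph $\Lambda$ of $\G$, a \emph{cover} of $v$ over $S$ is a set $A\supseteq S\cup\{v\}$ with $\vp(A)=\vp(S)$. Its \emph{size} is $|A\setminus S|$. If $\Lambda$ has no gain with at most $m$ new vertices, then $\vp(A)\ge\vp(S)$ whenever $A\supseteq S$ and $|A\setminus S|\le m$.

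\begin{lemma}\label{union}
Suppose that $\Lambda$ has no gain over $S$ with at most $2m$ new vertices, and that every vertex of $Y$ has a cover of size at most $m$ inside $S\cup Y$. Then $\vp(S\cup Y)=\vp(S)$.
\end{lemma}

\begin{proof}
Let the covers be $A_1,A_2,\dots$. By \eqref{mod}, any two of them have no cross edges, and $\vp(A_i\cap A_j)=\vp(S)$. By \eqref{mod} again, the sets between $S$ and $A_i$ with $\vp=\vp(S)$ are closed under union. So $A_i$ meets $A_1\cup\dots\cup A_{i-1}$ in such a set, with no cross edges. Adding $A_i$ therefore leaves $\vp$ unchanged.
\end{proof}

\begin{proposition}\label{local}
For $0\le j\le k$ and $a\ge1$ there are a constant $b$ and families $\cC(S)$ with the following properties. The members of $\cC(S)$ have at most $(\log n)^b$ vertices, and $\cC(S)$ costs at most $\exp(-\ell^a)$ over $S$. Moreover, a.a.s., whenever $\Lambda\subseteq\G$ contains no member of $\cC(S)$ and $T$ is a $j$-set of $\Lambda$ linked to $S$, every $v\in T$ has a cover of size at most $\ell^b$ inside $S\cup T$.
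\end{proposition}

\begin{proof}
We build $\cC(S)$ from boundedly many families, each of cost at most $\exp(-\ell^{a+1})$. For any fixed $B$ we may include all gains with at most $\ell^B$ new vertices. This settles $j=0$, by Lemma \ref{edges}. We proceed by induction on $j$.

Any statement already proved for all $a$ may also be used over a set $S'\supseteq S$ with $\vp(S')=\vp(S)$ and $|S'\setminus S|\le\ell^B$. To allow this, include in $\cC(S)$ the graphs formed from the edges of $S'$ not inside $S$ and a member of $\cC(S')$ for the exponent $a+B+4$. By (E1) these are cheap enough.

\emph{Step 1: a member of the family defining $T$ is linked to $S$.} Fix a port $J$ containing $v$ in some member. Take a chain $B_0,\dots,B_N$ of $(j-1)$-sets in $T$, with $B_0$ linked to $S$ and $J\subseteq B_N$. Choose it to minimize first $N$ and then $\sum|B_i|$. By induction the vertices of $B_0$ have covers of size at most $\ell^{b_1}$, so we may assume $N\ge1$. Choose non-edges $h_i\subseteq B_i\cap B_{i+1}$, and put $h_N=J$. Let $S^*$ be the union of covers of the two vertices of $h_0$, so that $\vp(S^*)=\vp(S)$. Put $P_i=B_1\cup\dots\cup B_i$ and $M=\ell^{a+b_1+3}$.

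If $|P_N|\le M$, then $S^*\cup P_N$ is the required cover, by Lemma \ref{edges}(2) and the absence of gains. Otherwise let $i$ be least with $|P_i|>M$. For the same reason $\vp(S^*\cup P_{i-1})=\vp(S)$, and we can apply induction to $B_i$ over this set. Every vertex of $B_0\cup P_i$ now has a cover over $S$ of size $\ell^{O(1)}$ inside $S\cup B_0\cup P_i$. By Lemmas \ref{union} and \ref{edges}, this last set is obtained from $S$ by grafts. None of $B_1,\dots,B_i$ is linked to $S$. By Lemma \ref{trace}, $P_i$ is therefore a piece and $|P_i\cap S|\le3$.

In fact $P_i$ is a $j$-path from $h_0$ to $h_i$. For if $X\subseteq P_i$ is tight and contains $h_0\cup h_i$, then the traces of $B_1,\dots,B_i$ on $X$ include a chain from $h_0$ to $h_i$. Minimality forces $X=P_i$.

This path has more than $M$ vertices, and it meets $S^*$ in a non-trivial set of at most $2\ell^{b_1}+3$ vertices. By (E1) and (E2), the graphs formed from the edges of such an $S^*$ not inside $S$ and such a path cost at most $\exp(O(\ell^{b_1+2})-cM)$ over $S$. We include them in $\cC(S)$, so this case does not occur. Write $\cC'_a(S)$ for the families constructed in this step.

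\emph{Step 2: certificates.} Let $T$ be any $j$-set in a subgraph of $\G$. Let $f$ be a non-edge in a member of its defining family, and let $R\subseteq T$ have at most four vertices. Work inside $T$. Starting from $S=f$, adjoin a member of $\cC'_1(S)$ to $S$ for as long as one is present. We also allow a member of $\cC'_{a'}(f)$, for a fixed $a'$, as a first move.

The sequences of $\lceil\log n\rceil$ moves cost at most $n^2\ee^{-\ell\log n}=o(1)$, so a.a.s.\ the process always stops sooner. When it stops, Step 1 gives covers of the vertices of $R$ of size at most $\ell^{b'}$, where $b'$ does not depend on $a'$. Adjoin their union. We call the resulting graph a \emph{certificate}. It lies inside $T$, contains $R$, and has $(\log n)^{O(1)}$ vertices. By (E1) and a geometric series,
\begin{equation}\label{cert}
\text{all possible certificates cost at most }n^2\exp\bigl(O(\ell^{b'+2})\bigr).
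\end{equation}
Those that begin with a member of $\cC'_{a'}(f)$ satisfy this bound with an extra factor $\exp(-\ell^{a'})$.

\emph{Step 3: no member of the family defining $T$ is linked to $S$.} Write $T$ as the last member of its family together with the union of the others, ordered so that each is linked to an earlier one. Pass to a part with non-trivial trace on $S$, and continue in this way, descending into a member when necessary. We cannot end at a $0$-set, since a member would then be linked to $S$. So we reach a set $T_1\cup T_2$ with non-trivial trace $I$, where $T_1$ and $T_2$ are linked and have trivial traces, and $T_2$ lies in a member. Form the graph $T'$ as in the proof of Lemma \ref{edges}. It is a $j$-set, with $|I|\le4$ and $\vp_{T'}(I)\ge4$. Choose a non-edge $f\subseteq T_1\cap T_2$, and take $a'$ large.

If $T'$ contains a member of $\cC'_{a'}(f)$, it contains a certificate for $I$ that begins with this member. By (E2), such certificates cost at most $\exp(-\ell^{a+1})$ over $S$, and we include them in $\cC(S)$.

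Otherwise Step 1, applied in $T'$ over $f$, gives a set $X\supseteq f\cup I$ with $\vp_{T'}(X)=4$ and $|X|\le\ell^{O(1)}$. At least $2|X\setminus S|$ of its edges are not inside $S$, so $\vp(S\cup X)=\vp(S)$ by the absence of gains. The member containing $f$ is linked to $S\cup X$. Step 1 over $S\cup X$ now gives the required cover of $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(1)]
By Step 2 with $j=k$, a.a.s.\ every triple of vertices in a $k$-set lies in a certificate contained in $\G$. By \eqref{cert}, the expected number of triples lying in such certificates is at most $n^{2+o(1)}$. By Markov's inequality, a.a.s.\ some triple lies in none, so $V$ is not a $k$-set.
\end{proof}

\subsection*{Above the threshold}
By \eqref{dense} we may assume that $\eps\le np^2\le1$ for a fixed $\eps>\rho_k$.

Suppose that we are given $N$ disjoint ordered pairs, called \emph{roots}, a set $U$ of $n'\sim n$ other vertices, and a vertex $x\in U$. Using \eqref{growth} with a constant slightly below $\eps$, choose $w$ within a factor two of a prescribed power of $\ell$ so that
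\[
K=g(w)(n'p^2)^{w-2}\ge\ee^{cw}.
\]
Let $t\ge\log n$ satisfy $\log t=o(w)$. Put $L=tw$ and $E=L^{Cw}$ for a large constant $C$. Then $K\ge\ee L^2$ and $E=n^{o(1)}$.

A \emph{route} is a sequence of $t$ gadgets with $w$ vertices each, glued end to start and otherwise disjoint. It starts at a root, its other vertices lie in $U$, and its last port has first vertex $x$. The expected number of routes in $\G$ is $\mu\sim NK^t/n$. Let $\Delta$ be the expected number of ordered pairs of routes in $\G$, equal or not, that share an edge.

\begin{lemma}\label{routes}
$\Delta/\mu^2\le E^{O(1)}/N+n^{-1/2+o(1)}$.
\end{lemma}

\begin{proof}
Fix a route $H$; it is a piece. We sum $p^{e(H')-e(H\cap H')}$ over the routes $H'$ sharing an edge with $H$, choosing the gadgets $Q_1,\dots,Q_t$ of $H'$ in turn. Let $I_i$ consist of the starting pair of $Q_i$ and the vertices of $Q_i$ in $H$. Put $d_i=2|I_i|-4-e(Q_i\cap H)\ge0$. The choices of $Q_i$ with a given $d_i$ contribute at most $KEn^{-d_i/2}$.

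If $d_i=0$, then $I_i$ is tight in $Q_i$ and all its edges lie in $H$. There are three possibilities.
\begin{itemize}
\item The starting pair is not contained in $H$. Then $I_i$ is just this pair, since larger tight sets have no isolated vertices. Such \emph{free} steps contribute at most $K$, and the end pair is disjoint from $H$.
\item Both ports lie in $H$. Then $I_i=Q_i$, and $Q_i$ is the hull of its ports in $H$. Such \emph{inside} steps contribute at most $L^2\le K/\ee$.
\item The starting pair lies in $H$ and the end pair does not. We call this an \emph{exit}.
\end{itemize}
Between two exits there is a step with $d_i>0$. So if $d=\sum d_i$, there are at most $2d+1$ steps that are neither free nor inside. The routes with a given root, a given $d$ and at least $y$ inside steps therefore contribute at most
\[
E^{O(d+1)}\,n^{-d/2}K^t\ee^{-y}.
\]

If $H'$ has a different root from $H$, then $d=\vp(H\cap H')\ge3$. These routes contribute at most $NK^tn^{-3/2+o(1)}=\mu n^{-1/2+o(1)}$. Routes with the same root and $d\ge2$ contribute at most $E^{O(1)}K^t/n$. Finally, suppose that the root is the same and $d\le1$. After a free step, the next step that meets $H$ has $d_i\ge2$, and there is such a step because $x$ lies in $H$. So no step is free, and $y\ge t-3$. These routes also contribute at most $E^{O(1)}K^t/n$, which is $\mu E^{O(1)}/N$.
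\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(2)]
We use Lemma \ref{routes} twice. First take $\lfloor\sqrt n\rfloor$ roots, $w$ of order $\ell^5$, and $t=N_1=\lceil\exp(\ell^4)\rceil$. By Chebyshev's inequality, the number of these \emph{long} routes in $\G$ is a.a.s.\ at least half its mean.

Fix a long route $H$ and condition on its presence. With probability $1-o(1)$ it is induced. Now use the end pairs of its $N_1$ gadgets as roots, with $U=V\setminus V(H)$, $w$ of order $\ell^2$, and $t=\lceil\log n\rceil$. These \emph{short} routes use no edges inside $V(H)$. For them $L=(\log n)^{O(1)}$ and $E=\exp(O(\ell^3))$. By Janson's inequality, the probability that no short route reaches a given $x\in U$ is at most $\exp(-\mu^2/2\Delta)\le\exp(-\sqrt{N_1})$.

This bound still holds after we delete four roots and at most $4L$ vertices of $U\setminus\{x\}$. Take a union bound over $x$ and all such deletions. With probability $1-o(1)$, every $x\in U$ is reached by five short routes that are disjoint apart from $x$.

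For a given $x$, condition on the first such quintuple in a fixed order. On the remaining edges this conditioning is a decreasing event. By Harris's inequality, the probability that each of the five routes has a chord, other than its root, is at most $(L^2p)^5=o(1/n)$.

Thus, with conditional probability $1-o(1)$, the route $H$ is induced and every other vertex lies on an induced short route that starts at a port of $H$. The expected number of long routes for which this fails is a vanishing fraction of their mean. So a.a.s.\ it holds for some long route in $\G$. Every induced gadget is the union of a chain of $(k-1)$-sets joining its ports. All these chains together form a linked family covering $V$. Hence $V$ is a $k$-set, and Theorem \ref{known} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M. Aizenman and J. L. Lebowitz, \emph{Metastability effects in bootstrap percolation}, J. Phys. A 21 (1988).

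\bibitem{AN} M. Aizenman and C. M. Newman, \emph{Tree graph inequalities and critical behavior in percolation models}, J. Statist. Phys. 36 (1984).

\bibitem{AK} O. Angel and B. Kolesnik, \emph{Sharp thresholds for contagious sets in random graphs}, Ann. Appl. Probab. 28 (2018); arXiv:1611.10167.

\bibitem{BCF} J. Behrstock, R. A. \c{C}i\c{c}eksiz and V. Falgas-Ravry, \emph{A threshold for relative hyperbolicity in random right-angled Coxeter groups}, arXiv:2407.12959.

\bibitem{BFHS} J. Behrstock, V. Falgas-Ravry, M. F. Hagen and T. Susse, \emph{Global structural properties of random graphs}, Int. Math. Res. Not. (2018); arXiv:1505.01913.

\bibitem{BFS} J. Behrstock, V. Falgas-Ravry and T. Susse, \emph{Square percolation and the threshold for quadratic divergence in random right-angled Coxeter groups}, Random Structures Algorithms 60 (2022); arXiv:2009.14442.

\bibitem{BHS} J. Behrstock, M. F. Hagen and A. Sisto, \emph{Thickness, relative hyperbolicity, and randomness in Coxeter groups}, with an appendix written jointly with P.-E. Caprace, Algebr. Geom. Topol. 17 (2017).

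\bibitem{BR} B. Bollob\'as and O. Riordan, \emph{Clique percolation}, Random Structures Algorithms 35 (2009).

\bibitem{CF} R. Charney and M. Farber, \emph{Random groups arising as graph products}, Algebr. Geom. Topol. 12 (2012); arXiv:1006.3378.

\bibitem{Day} M. B. Day, \emph{Finiteness of outer automorphism groups of random right-angled Artin groups}, Algebr. Geom. Topol. 12 (2012).

\bibitem{Gen} A. Genevois, \emph{Cubical-like geometry of quasi-median graphs and applications to geometric group theory}, PhD thesis, 2017; arXiv:1712.01618.

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random graphs}, Wiley-Interscience, 2000.

\bibitem{Kol} B. Kolesnik, \emph{The sharp $K_4$-percolation threshold on the Erd\H{o}s--R\'enyi random graph}, Electron. J. Probab. 27 (2022); arXiv:1705.08882.

\bibitem{Lev} I. Levcovitz, \emph{Characterizing divergence and thickness in right-angled Coxeter groups}, J. Topol. 15 (2022); arXiv:2007.13796.

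\bibitem{SS} S. Shelah and J. Spencer, \emph{Zero-one laws for sparse random graphs}, J. Amer. Math. Soc. 1 (1988).

\end{thebibliography}

\end{document}
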